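\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\SO}{\mathrm{SO}(d)}

\title{Relative entropy in frame-indifferent viscoelasticity:\\
Convergence of incremental and second-grade models\\ to the simple material}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

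\begin{abstract}
\noindent
We consider Kelvin--Voigt solids at large strain in $d\ge2$ space dimensions. The viscous stress is frame-indifferent, and the stored energy satisfies no convexity condition and may blow up under compression. We prove that the time-incremental scheme of Mielke, Ortner and \c{S}eng\"ul converges, and that weak solutions of the second-grade model converge as the second gradient is removed. Both results come with rates, require no smallness, and hold as long as the limit problem has a classical solution. We also obtain weak-strong uniqueness in the energy class. The proofs rest on a modified relative entropy in which viscosity and geometric rigidity make up for the missing convexity.
\end{abstract}

\section{Introduction}
The subject of this paper is the approximation of viscoelastic solids undergoing large deformations in several space dimensions. Two physical requirements make the equations difficult. The stored energy cannot be convex, and it has several wells if phase transitions are modeled. Moreover, the viscous stress must not react to rigid rotations \cite{Ant98}, so that the dissipation controls the rate of the Cauchy--Green tensor but not the velocity gradient. If the second requirement is given up, there is a good theory of weak solutions \cite{FD97,KLST23}. If it is kept, the known solutions for \emph{simple} materials, i.e., those without higher gradients, are close to an equilibrium \cite{Pot82}, local in time \cite{LM13} or measure-valued \cite{Dem00}. We refer to \cite{Bal02} and to the introductions of \cite{MR20,Mac24} for this circle of problems.

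Two approximations are in use. The first adds the second deformation gradient to the energy. Such \emph{second-grade} models have global weak solutions \cite{FK18,MR20,Mac24,BKS24}. Their compactness comes from the added term, and the estimates degenerate when its coefficient tends to zero.

The second is the frame-indifferent \emph{time-incremental} scheme of Mielke, Ortner and \c{S}eng\"ul \cite{MOS14}. They obtained convergence results in one space dimension and left the case $d\ge2$ open, because the scheme provides no compactness of the strain. For the most common dissipation distance it is not even clear that the incremental problems have minimizers. The later convergence proofs at large strain that we know of keep a second gradient \cite[e.g.]{Mac24,BFHKM26}, while \cite{FK18,BKK26} treat the passage to linearized models.

We prove that both approximations converge to the simple material in every dimension (Theorems \ref{thm:grade} and \ref{thm:inc}). For smooth clamped data we show that the incremental problems are uniquely solvable and that the scheme is of first order (Theorem \ref{thm:exact}). We also prove weak-strong uniqueness for the simple material (Theorem \ref{thm:ws}). These results hold on every interval on which a classical solution exists, however large its strains are and wherever they lie relative to the wells. We make no claim beyond that interval.

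Relative entropy estimates go back to \cite{Daf79,Dip79}. In elasticity they have been carried out for polyconvex and quasiconvex energies that stay finite under total compression \cite{DST12,KS19}, and for Hookean incompressible flows \cite{HW15}. Our starting point is an idea of Giesselmann \cite{Gie15}, see also \cite{Gie14}, for a one-dimensional model with a multi-well energy. He repairs the relative entropy by means of the squared $L^2$ distance of the strains, whose growth is paid for by the viscosity.

Frame indifference puts two obstacles in the way of this idea. First, the viscosity pays only for the distance of the Cauchy--Green tensors, and no Korn inequality is available for rough deformations. We therefore put the \emph{viscous} stress of the classical solution into the relative entropy. This turns the uncontrolled rates of rotation into a time derivative, at the price of a quadratic term without sign, which we absorb by the rigidity estimate of \cite{FJM02}. Second, the energy does not bound the Piola stress. As in Ball's treatment of equilibria \cite{Bal02}, we use only test functions which depend on the deformed position.

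We now specify the models. Let $\Omega\subset\R^d$, $d\geq 2$, be a smooth bounded domain, and let $\Gamma\subset\partial\Omega$ be non-empty and relatively open. For a deformation $y$ we write $F=\nabla y$, $C=F^TF$ and $v=y_t$. The simple material is governed by
\begin{equation}\label{eq:simple}
\rho y_{tt}-\Div S=f,\qquad S=2FZ,\qquad Z=w'(C)+\D(C)C_t,
\end{equation}
with $y=y_D$ on $\Gamma$ and $Sn=0$ on $\partial\Omega\setminus\Gamma$. The data $f$ and $y_D$ are independent of time, and $f$ is smooth. The constant $\rho\ge0$ is the mass density, and $\rho=0$ is the quasistatic case. The stored energy $w\ge0$ and the viscosity tensor $\D$ are smooth on the set $\cP$ of symmetric positive definite matrices. Each $\D(C)$ is a symmetric positive definite operator on symmetric matrices, and we put
\[
|E|_C^2:=\D(C)E:E,\qquad |E|_{C,*}^2:=\D(C)^{-1}E:E .
\]
We impose growth conditions only. There are $\kappa\in\{0,1\}$, $q>d$ and $M_0>0$ such that, with
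\[
m(C):=1+\kappa|C|^2,\qquad \Lambda(C):=w(C)+m(C),
\]
all $F$ with $\det F>0$ and all symmetric $A,E$ satisfy
\begin{equation}\label{ass:w}
|F|^q+|Fw'(C)F^T|\le M_0\Lambda(C),\qquad |F^TAF|_C^2\le M_0|A|^2\Lambda(C),\qquad \kappa|E|^2\le M_0|E|_C^2 .
\end{equation}
The standard case is $d\le3$ with $\D$ bounded and uniformly positive. Then \eqref{ass:w} holds with $\kappa=1$ and $q=4$ for every energy satisfying Ball's condition $|Fw'(C)F^T|\le M_0(1+w)$. This includes neo-Hookean, Ogden and polynomial multi-well energies with a barrier such as $(\det F)^{-s}$. The choice $\kappa=0$ admits $|E|_C^2=\nu|C^{-1/2}EC^{-1/2}|^2$ with $\nu=1$ or $\nu=\det F$, provided that $w$ also grows at least like $|F|^q$. The case $\nu=\det F$ is a Newtonian viscosity.

The second-grade model with parameter $\eps\in(0,1]$ reads
\begin{equation}\label{eq:grade}
\rho y_{tt}-\Div\big(S-\eps\Div P'(\nabla^2y)\big)=f,
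\end{equation}
with $y=y_D$ on $\Gamma$ and natural boundary conditions otherwise. Here $P$ is of class $C^1$ and, for some $p>d$,
\begin{equation}\label{ass:P}
|B|^p\le M_0P(B),\qquad |P'(B)|\le M_0(1+|B|^{p-1}).
\end{equation}
The admissible deformations and the potential energy are
\begin{gather*}
\cY:=\{y\in W^{1,q}(\Omega,\R^d):\ y=y_D\text{ on }\Gamma,\ \det\nabla y>0\text{ a.e.},\ \Lambda(C)\in L^1(\Omega)\},\\
\cE_\eps(y):=\int_\Omega w(C)+\eps P(\nabla^2y)-f\cdot y\dx .
\end{gather*}
Terms carrying a factor $\eps$ or $\rho$ are omitted when that factor is zero.

The scheme of \cite{MOS14} concerns $\rho=\eps=0$. Given a time step $\tau>0$ and $y^{n-1}$, it determines $y^n$ by minimizing $I_\tau(y^{n-1};\cdot)$ over $\cY$, where
\begin{equation}\label{eq:inc}
I_\tau(z;y):=\cE_0(y)+\frac1{2\tau}\int_\Omega\delta(C_z,C)\dx,\qquad C_z:=\nabla z^T\nabla z .
\end{equation}
The squared dissipation distance $\delta:\cP\times\cP\to[0,\infty)$ is continuous, and smooth near the diagonal, with $\delta(C,C)=0$ and $\partial_2^2\delta(C,C)=2\D(C)$. We assume that for each compact subset of $\cP$ there is $c>0$ with
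\begin{equation}\label{ass:d1}
\delta(C,C')\ge c\min\{|C-C'|^2,1\}\quad\text{if $C$ or $C'$ lies in that subset},
\end{equation}
and that
\begin{equation}\label{ass:d2}
\kappa|C-C'|^2\le M_0\delta(C,C'),\qquad \delta(C,F^TB^TBF)\le M_0|B-I|^2\Lambda(C)\quad\text{for }|B-I|\le\tfrac12 .
\end{equation}
Examples are the additive distance $\delta=|C-C'|^2$ with $\kappa=1$, and the multiplicative distance $\delta=|\log(C^{-1/2}C'C^{-1/2})|^2$ with $\kappa=0$.

Section \ref{sec:energy} introduces weak solutions and their energy bound. Section \ref{sec:wp} deals with classical solutions and with rigidity. The limits $\eps\to0$ and $\tau\to0$ are treated in Sections \ref{sec:eps} and \ref{sec:tau}. We write $a\lesssim b$ or $a=\cO(b)$ for bounds whose constants may depend on the data above, on $T$ and on the classical solution. They do not depend on $\eps$, $\tau$ or the approximate solution unless this is stated.

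\subsection{Energy estimates}\label{sec:energy}
For a field $U\in C_c^2(\R\times\R^d,\R^d)$ and a deformation $y$ we set
\[
u:=U(t,y),\qquad E_U:=F^T\nabla u+\nabla u^TF=F^T(\nabla U+\nabla U^T)(t,y)\,F .
\]
Then $S:\nabla u=Z:E_U$, and \eqref{ass:w} gives
\begin{equation}\label{eq:EU}
|w'(C):E_U|+|E_U|_C^2\lesssim\|\nabla U\|_\infty(1+\|\nabla U\|_\infty)\Lambda(C).
\end{equation}
Hence all integrals in the following definition are finite.

\begin{definition}[Weak solution]\label{def:weak}
Let $\eps\in[0,1]$, $y_0\in\cY$ with $\cE_\eps(y_0)<\infty$, and $v_0\in L^2(\Omega)$. A map $y\in L^\infty(0,T;H^1(\Omega))$ with $y(t)\in\cY$ for a.e.\ $t$ is a weak solution of \eqref{eq:grade}, or of \eqref{eq:simple} if $\eps=0$, provided that the following holds.
\begin{enumerate}
\item[(i)] $\rho|v|^2+\Lambda(C)+\eps P(\nabla^2y)\in L^\infty(0,T;L^1(\Omega))$, $C\in W^{1,1}(0,T;L^1(\Omega))$ and $C(0)=\nabla y_0^T\nabla y_0$. If $\rho>0$, then $y(0)=y_0$.
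\item[(ii)] For a.e.\ $t$,
\begin{equation}\label{eq:energy}
\Big[\frac\rho2\|v\|_{L^2}^2+\cE_\eps(y)\Big]_0^t+\int_0^t\!\!\int_\Omega|C_t|_C^2\dx\ds\le0 .
\end{equation}
\item[(iii)] For every $U$ as above with $U(s,y_D)=0$ on $[0,T]\times\Gamma$, and for a.e.\ $t$,
\begin{equation}\label{eq:weak}
\Big[\int_\Omega\rho v\cdot u\dx\Big]_0^t=\int_0^t\!\!\int_\Omega\rho v\cdot u_t-Z:E_U-\eps P'(\nabla^2y)\cdot\nabla^2u+f\cdot u\dx\ds .
\end{equation}
\end{enumerate}
At time zero the brackets are evaluated with $y_0$ and $v_0$.
\end{definition}

Identity \eqref{eq:weak} is the balance of momentum written with the Cauchy stress. No integrability of $\nabla v$ is required. For $\eps>0$ the existence theories \cite{FK18,MR20,BKS24} produce $y\in L^\infty(0,T;W^{2,p})\cap H^1(0,T;H^1)$ with $\det\nabla y$ bounded away from zero. For such $y$ the function $u$ is admissible in the usual weak formulation, which thus implies \eqref{eq:weak}. Our proofs use nothing but Definition \ref{def:weak}.

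\begin{lemma}[A priori bound]\label{lem:apriori}
Let $y$ be a weak solution with $\int_\Omega\rho|v_0|^2+\Lambda(C(0))+\eps P(\nabla^2y_0)\dx\le N_0$. Then $\|y\|_{L^\infty((0,T)\times\Omega)}$ is bounded in terms of $N_0$, uniformly in $\eps$.
\end{lemma}
\begin{proof}
Since $q>d$, Morrey's inequality and \eqref{ass:w} give $\|y\|_{L^\infty(\Omega)}\lesssim\|\Lambda(C)\|_{L^1}^{1/q}$ on $\cY$. In particular $|\int_\Omega f\cdot y\dx|\le\frac12\|\Lambda(C)\|_{L^1}+\cO(1)$. By \eqref{ass:w} we also have $\partial_tm(C)\le|C_t|_C^2+M_0m(C)$. Integrating this and adding \eqref{eq:energy}, we find
\[
\|\Lambda(C(t))\|_{L^1}\lesssim1+N_0+\int_0^t\|\Lambda(C)\|_{L^1}\ds .
\]
Gronwall's lemma concludes the proof.
\end{proof}

\section{Well-posedness and rigidity}\label{sec:wp}

\subsection{Well-posedness}
A \emph{classical solution} is a map $\bar y\in C^4([0,T]\times\bar\Omega)$ which satisfies \eqref{eq:simple} and the boundary conditions pointwise, and for which each $\bar y(t,\cdot)$ is injective on $\bar\Omega$ with $\det\nabla\bar y>0$. By compactness these maps are uniformly bi-Lipschitz. For the existence theory in the case $\rho>0$ we refer to \cite{Pot82,LM13}; we take the classical solution as given. In the clamped quasistatic case the problem is an ordinary differential equation, and we shall use this in Section \ref{sec:tau}.

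\begin{lemma}[Well-posedness of \eqref{eq:simple} for $\rho=0$]\label{lem:wp}
Let $\rho=0$, $\Gamma=\partial\Omega$ and $0<\alpha<1$. Let $y_0\in C^{4,\alpha}(\bar\Omega)$ be injective with $\det\nabla y_0>0$ on $\bar\Omega$, and let $y_D=y_0$. Then there is a maximal $T^*\in(0,\infty]$ such that \eqref{eq:simple} has a unique classical solution $\bar y\in C^\infty([0,T^*);C^{4,\alpha}(\bar\Omega))$ with $\bar y(0)=y_0$.
\end{lemma}
\begin{proof}
Let $X$ consist of the fields in $C^{4,\alpha}(\bar\Omega)$ which vanish on $\partial\Omega$. The injective $z\in y_0+X$ with $\det\nabla z>0$ on $\bar\Omega$ form an open subset of $y_0+X$. For such $z$, with $F=\nabla z$, consider
\[
\mathcal A(z)v:=-\Div\big(2F\,\D(C)(F^T\nabla v+\nabla v^TF)\big).
\]
With $V=v\circ z^{-1}$ we have $F^T\nabla v+\nabla v^TF=F^T\big((\nabla V+\nabla V^T)\circ z\big)F$. Korn's inequality on $z(\Omega)$ therefore shows that $\mathcal A(z)$ is coercive on $H^1_0(\Omega)$. It is strongly elliptic, since the symmetric part of a rank-one matrix does not vanish. By Schauder theory \cite{ADN64}, $\mathcal A(z):X\to C^{2,\alpha}(\bar\Omega)$ is an isomorphism. Composition with smooth functions is a smooth operation on $C^{3,\alpha}(\bar\Omega)$. Hence
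\begin{equation}\label{eq:ode}
\mathcal V_0(z):=\mathcal A(z)^{-1}\big(f+\Div(2Fw'(C))\big)
\end{equation}
is a smooth vector field. Problem \eqref{eq:simple} is $\bar y_t=\mathcal V_0(\bar y)$, and the Picard--Lindel\"of theorem applies.
\end{proof}

\subsection{Rigidity}
We use the following theorem of Friesecke, James and M\"uller \cite{FJM02}. On a bounded Lipschitz domain, for every $\varphi\in H^1$ there is $Q\in\SO$ with
\begin{equation}\label{eq:FJM}
\|\nabla\varphi-Q\|_{L^2}\le M\|\operatorname{dist}(\nabla\varphi,\SO)\|_{L^2}.
\end{equation}
The constant $M$ can be chosen uniformly for domains which are uniformly bi-Lipschitz equivalent \cite{FJM06}. The next lemma is a variant of the nonlinear Korn inequalities of \cite{CM15}, with the boundary condition exploited as in \cite{DNP02}.

\begin{lemma}[Strains control deformations]\label{lem:rig}
For $L\ge1$ and $\theta>0$ there is $M>0$ with the following property. Let $z\in C^1(\bar\Omega)$ be $L$-bi-Lipschitz with $\det\nabla z>0$ and $z=y_D$ on $\Gamma$. Then all $y\in\cY$ and all measurable $N\subset\Omega$ satisfy
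\[
\|y-z\|_{H^1}^2\le M\int_N|C-C_z|^2\dx+\int_{\Omega\setminus N}\theta w(C)+Mm(C)\dx .
\]
\end{lemma}
\begin{proof}
Put $Y:=\sqrt C-\sqrt{C_z}$. Both determinants are positive, so the polar decompositions of $\nabla y$ and $\nabla z$ give $\operatorname{dist}(\nabla y\nabla z^{-1},\SO)\le L|Y|$. Applying \eqref{eq:FJM} to $y\circ z^{-1}$, we find $Q\in\SO$ with $\|\nabla y-Q\nabla z\|_{L^2}\lesssim\|Y\|_{L^2}$. The Poincar\'e and trace inequalities provide $b\in\R^d$ with
\[
\|(I-Q)y_D-b\|_{L^2(\Gamma)}\lesssim\|Y\|_{L^2}.
\]
By the normal form of rotations there is a $Q$-invariant plane on which $I-Q$ multiplies all lengths by its operator norm. If $\Pi$ is the orthogonal projection onto that plane, the left hand side is at least that norm times $\inf_{b'}\|\Pi y_D-b'\|_{L^2(\Gamma)}$. This infimum is continuous in $\Pi$. It is positive, because $y_D(\Gamma)$ has dimension $d-1$. By compactness of the set of planes, $|I-Q|\lesssim\|Y\|_{L^2}$, and thus $\|y-z\|_{H^1}\lesssim\|Y\|_{L^2}$.

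On $N$ we multiply $\sqrt C\,Y+Y\sqrt{C_z}=C-C_z$ by $Y$ and obtain $|Y|\le L|C-C_z|$. Off $N$ we use $|Y|^2\lesssim1+|F|^2$. As $q>2$, \eqref{ass:w} bounds this by an arbitrarily small multiple of $w$ plus a multiple of $m$.
\end{proof}

\section{The second-grade to simple limit}\label{sec:eps}
Fix a classical solution $\bar y$ on $[0,T]$. Quantities belonging to it carry a bar, and we abbreviate
\[
\bar E:=\bar C_t,\qquad\bar\Sigma:=\D(\bar C)\bar E,\qquad\bar a:=\bar y_{tt},\qquad G:=F-\bar F .
\]
Thus $\bar Z=w'(\bar C)+\bar\Sigma$ and $\bar S=2\bar F\bar Z$. For every $\varphi\in H^1(\Omega)$ vanishing on $\Gamma$ we have
\begin{equation}\label{eq:bar}
\int_\Omega\bar S:\nabla\varphi\dx=\int_\Omega(f-\rho\bar a)\cdot\varphi\dx,\qquad\int_\Omega\bar S_t:\nabla\varphi\dx=-\int_\Omega\rho\bar a_t\cdot\varphi\dx .
\end{equation}
From now on $U\in C_c^2(\R\times\R^d,\R^d)$ is a fixed extension of the Eulerian velocity of $\bar y$, that is, $U(t,\bar y(t,x))=\bar v(t,x)$. It is admissible in \eqref{eq:weak}. We shall repeatedly use the identity
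\begin{equation}\label{eq:alg}
2\bar FA:G=A:(C-\bar C)-A:G^TG\qquad\text{for symmetric }A .
\end{equation}

Choose $\lambda\ge2$ with $2\lambda^{-1}I\le\bar C\le\frac\lambda2I$ on $[0,T]\times\bar\Omega$. Let $\cK:=\{C:\lambda^{-1}I\le C\le\lambda I\}$, and let $\chi\in C_c^\infty(\cP,[0,1])$ equal $1$ on $\cK$. For a large constant $K$ we put
\[
\Theta(t,x,C):=\chi(C)\big(\bar\Sigma:(C-\bar C)+K|C-\bar C|^2\big)+(1-\chi(C))Km(C).
\]
Note that $\Theta-Km$ vanishes for $C\notin\operatorname{supp}\chi$, so $\Theta$ is defined and smooth in $C$ on all symmetric matrices. The modified relative entropy is
\begin{equation}\label{def:eta}
\eta:=\int_\Omega\frac\rho2|v-u|^2+\eps P(\nabla^2y)+e\dx,\qquad e:=w(C)-w(\bar C)-\bar S:G+\Theta(t,x,C).
\end{equation}
The term with $K$ plays the role of the squared strain distance in \cite{Gie15}. By \eqref{eq:bar} with $\varphi=y-\bar y$,
\begin{equation}\label{eq:eta2}
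\eta=\frac\rho2\|v-u\|_{L^2}^2+\cE_\eps(y)-\cE_0(\bar y)+\int_\Omega\rho\bar a\cdot(y-\bar y)+\Theta\dx .
\end{equation}
For $t\in[0,T]$ and $y\in\cY$ we let $N:=\{x\in\Omega:C(x)\in\cK\}$ and
\[
\Delta(t,y):=\int_N|C-\bar C|^2\dx+\int_{\Omega\setminus N}\Lambda(C)\dx .
\]
The density $e$ can be negative, but its integral is coercive.

\begin{lemma}[Coercivity]\label{lem:coer}
If $K$ is large enough, then all $t\in[0,T]$ and $y\in\cY$ satisfy
\[
\|y-\bar y\|_{H^1}^2+\frac12\Delta(t,y)\le\int_\Omega e\dx\lesssim\Delta(t,y).
\]
\end{lemma}
\begin{proof}
The constants $c_1\in(0,1]$ and $M_1$ below do not depend on $K$. On $N$, identity \eqref{eq:alg} gives
\[
e=w(C)-w(\bar C)-w'(\bar C):(C-\bar C)+\bar Z:G^TG+K|C-\bar C|^2 .
\]
Off $N$ we have $|C-\bar C|\ge1/\lambda$. Since $m$ is bounded on $\operatorname{supp}\chi$, it follows that $\Theta\ge c_1Km-\cO(1)$ there. Consequently
\begin{equation}\label{eq:lower}
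e\ge-M_1|G|^2+\begin{cases}(c_1K-M_1)|C-\bar C|^2&\text{on }N,\\ w(C)+(c_1K-M_1)m(C)&\text{on }\Omega\setminus N.\end{cases}
\end{equation}
We apply Lemma \ref{lem:rig} with $z=\bar y(t)$ and $\theta=\frac1{2(M_1+1)}$. With $M_2:=M_1+(M_1+1)M$ it yields
\[
\int_\Omega e\dx-\|y-\bar y\|_{H^1}^2\ge(c_1K-M_2)\int_N|C-\bar C|^2\dx+\int_{\Omega\setminus N}\frac12w+(c_1K-M_2)m\dx .
\]
The lower bound follows for $c_1K\ge M_2+1$. For the upper bound, note that $\int_\Omega e\dx\lesssim\Delta+\|G\|_{L^2}^2$ and use Lemma \ref{lem:rig} once more.
\end{proof}

We fix such a $K$ and allow constants to depend on it. The growth of $\eta$, both in continuous and in discrete time, is governed by
\begin{equation}\label{def:H}
H:=\Theta_t+\frac12|\Theta_C|_{C,*}^2+\frac12|E_U|_C^2+w'(C):E_U-w'(\bar C):\bar E-\bar S:(\nabla u-\nabla\bar v)-\bar S_t:G .
\end{equation}
Here $\Theta_t$ and $\Theta_C$ are partial derivatives. Thus $H$ depends on $t$, $x$, $y$ and $F$, but on no time derivative of $y$.

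\begin{lemma}[Cancellation of the linear terms]\label{lem:H}
On $\Omega\setminus N$ each summand in \eqref{def:H} is $\cO(\Lambda(C))$. On $N$ we have $|H|\lesssim|G|^2+|y-\bar y|^2$. In particular, $\int_\Omega H\dx\lesssim\int_\Omega e\dx$.
\end{lemma}
\begin{proof}
The function $\Theta_t$ is bounded, and $|\Theta_C|_{C,*}^2\lesssim m(C)$ by the last inequality in \eqref{ass:w}. The terms with $E_U$ are covered by \eqref{eq:EU}. The remaining ones are $\cO(1+|F|)$. This proves the first claim.

On $N$ the matrix $F$ is bounded. Put $r:=|G|+|y-\bar y|$. Since $\nabla U$ is Lipschitz and $\nabla\bar v=\nabla U(t,\bar y)\bar F$, we have
\begin{equation}\label{eq:first}
|C-\bar C|+|\nabla u-\nabla\bar v|+|E_U-\bar E|\lesssim r .
\end{equation}
Moreover, $\Theta_C=\bar\Sigma+2K(C-\bar C)$ and $\Theta_t=\bar\Sigma_t:(C-\bar C)-\Theta_C:\bar E$. Hence $|\Theta_C-\D(C)E_U|\lesssim r$, and completing the square gives
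\begin{align*}
\Theta_t+\frac12|\Theta_C|_{C,*}^2+\frac12|E_U|_C^2&=\Theta_t+\Theta_C:E_U+\frac12|\Theta_C-\D(C)E_U|_{C,*}^2\\
&=\bar\Sigma_t:(C-\bar C)+\bar\Sigma:(E_U-\bar E)+\cO(r^2).
\end{align*}
Taylor's formula on the convex set $\cK$ shows
\[
w'(C):E_U-w'(\bar C):\bar E=w'(\bar C):(E_U-\bar E)+w''(\bar C)\bar E:(C-\bar C)+\cO(r^2).
\]
As $\bar Z_t=w''(\bar C)\bar E+\bar\Sigma_t$, we arrive at
\[
H=\bar Z:(E_U-\bar E)-\bar S:(\nabla u-\nabla\bar v)+\bar Z_t:(C-\bar C)-\bar S_t:G+\cO(r^2).
\]
Because $\bar Z:E_U=2F\bar Z:\nabla u$ and $\bar Z:\bar E=\bar S:\nabla\bar v$, the first two terms add up to $2G\bar Z:\nabla u$. From $\bar S_t=2\nabla\bar v\bar Z+2\bar F\bar Z_t$ and \eqref{eq:alg} we get
\[
\bar S_t:G=2G\bar Z:\nabla\bar v+\bar Z_t:(C-\bar C)-\bar Z_t:G^TG .
\]
Therefore
\[
H=2G\bar Z:(\nabla u-\nabla\bar v)+\bar Z_t:G^TG+\cO(r^2)=\cO(r^2).
\]
The last claim follows from Lemma \ref{lem:coer}.
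\end{proof}

\begin{lemma}[Relative entropy rate]\label{lem:rate}
Every weak solution with $\eps\in[0,1]$ satisfies, for a.e.\ $t$,
\[
\eta(t)-\eta(0)\le\int_0^t\!\!\int_\Omega H-\frac12|C_t-E_U|_C^2-\rho(v-u)\cdot(u_t-\bar a)+\eps P'(\nabla^2y)\cdot\nabla^2u\dx\ds .
\]
\end{lemma}
\begin{proof}
We treat the terms of \eqref{eq:eta2} in turn. Subtracting \eqref{eq:weak} from \eqref{eq:energy} and adding $[\frac\rho2\|u\|_{L^2}^2]_0^t=\int_0^t\!\int_\Omega\rho u\cdot u_t\dx\ds$ gives
\[
\Big[\frac\rho2\|v-u\|_{L^2}^2+\cE_\eps(y)\Big]_0^t\le\int_0^t\!\!\int_\Omega-|C_t|_C^2+Z:E_U-\rho(v-u)\cdot u_t+\eps P'\cdot\nabla^2u-f\cdot u\dx\ds .
\]
Next, using the second identity in \eqref{eq:bar},
\[
\frac{\mathrm d}{\mathrm dt}\Big(-\cE_0(\bar y)+\int_\Omega\rho\bar a\cdot(y-\bar y)\dx\Big)=\int_\Omega-w'(\bar C):\bar E+f\cdot\bar v-\bar S_t:G+\rho\bar a\cdot(v-\bar v)\dx .
\]
For a.e.\ $x$ the map $t\mapsto C(t,x)$ is absolutely continuous. Hence
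\[
\Big[\int_\Omega\Theta\dx\Big]_0^t=\int_0^t\!\!\int_\Omega\Theta_t+\Theta_C:C_t\dx\ds ,
\]
where the integrand is integrable because $|\Theta_C|_{C,*}^2\lesssim m(C)$.

We add the three relations and split $v-\bar v=(v-u)+(u-\bar v)$. The function $u-\bar v$ vanishes on $\Gamma$. So \eqref{eq:bar} turns the integral of $-(f-\rho\bar a)\cdot(u-\bar v)$ into that of $-\bar S:(\nabla u-\nabla\bar v)$. Finally, the terms containing $C_t$ satisfy
\begin{align*}
-|C_t|_C^2+\D(C)C_t:E_U+\Theta_C:C_t&=-\frac12|C_t-E_U|_C^2+\frac12|E_U|_C^2+\Theta_C:C_t-\frac12|C_t|_C^2\\
&\le-\frac12|C_t-E_U|_C^2+\frac12|E_U|_C^2+\frac12|\Theta_C|_{C,*}^2 .
\end{align*}
Comparison with \eqref{def:H} gives the assertion.
\end{proof}

It remains to bound the term which distinguishes the two models.

\begin{lemma}[Contribution of the second gradient]\label{lem:P}
Let $\eps>0$. With a constant depending on the number $N_0$ of Lemma \ref{lem:apriori}, we have for a.e.\ $t$
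\[
\int_\Omega|P'(\nabla^2y)\cdot\nabla^2u|\dx\lesssim1+\int_\Omega P(\nabla^2y)\dx .
\]
\end{lemma}
\begin{proof}
The chain rule gives $|\nabla^2u|\lesssim|\nabla^2y|+|F|^2$. By \eqref{ass:P} and Young's inequality the integrand is $\cO(1+|\nabla^2y|^p+|F|^{2p})$. The Gagliardo--Nirenberg inequality states that
\[
\|\nabla y\|_{L^{2p}}^{2p}\lesssim\|y\|_{L^\infty}^p\|\nabla^2y\|_{L^p}^p+\|y\|_{L^\infty}^{2p}.
\]
We conclude by Lemma \ref{lem:apriori} and \eqref{ass:P}.
\end{proof}

\begin{prop}[Stability]\label{prop:stab}
Every weak solution with $\eps\in[0,1]$ satisfies, for a.e.\ $t$,
\[
\eta(t)+\int_0^t\!\!\int_\Omega|C_t-E_U|_C^2\dx\ds\lesssim\eta(0)+\eps .
\]
The constant depends on $N_0$ only if $\eps>0$.
\end{prop}
\begin{proof}
The field $a:=U_t+(\nabla U)U$ is Lipschitz, and $a(t,\bar y)=\bar a$. Hence
\[
|u_t-\bar a|=|a(t,y)-a(t,\bar y)+\nabla U(t,y)(v-u)|\lesssim|y-\bar y|+|v-u| .
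\]
By Lemmas \ref{lem:coer}, \ref{lem:H}, \ref{lem:rate} and \ref{lem:P},
\[
\eta(t)+\frac12\int_0^t\!\!\int_\Omega|C_t-E_U|_C^2\dx\ds-\eta(0)\lesssim\int_0^t\eta+\eps\ds .
\]
As $\eta$ is non-negative and essentially bounded, Gronwall's lemma applies.
\end{proof}

\begin{theorem}[Convergence of the second-grade model]\label{thm:grade}
Assume \eqref{ass:w} and \eqref{ass:P}, let $\rho\ge0$, and let $\bar y$ be a classical solution of \eqref{eq:simple} on $[0,T]$. For $\eps\in(0,1]$ let $y^\eps$ be any weak solution of \eqref{eq:grade} with the initial data of $\bar y$. Then
\begin{equation}\label{eq:main}
\|y^\eps-\bar y\|_{L^\infty(0,T;H^1)}^2+\rho\|y_t^\eps-\bar y_t\|_{L^\infty(0,T;L^2)}^2\lesssim\eps,\qquad\|y^\eps\|_{L^\infty(0,T;W^{2,p})}\lesssim1 .
\end{equation}
In particular, $y^\eps\to\bar y$ in $L^\infty(0,T;C^{1,\beta}(\bar\Omega))$ for $\beta<1-d/p$. For small $\eps$ we also have $\|C_t^\eps-\bar C_t\|_{L^2((0,T)\times\Omega)}^2\lesssim\eps$.
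\end{theorem}
\begin{proof}
The number $N_0$ can be chosen independently of $\eps$, and $\eta(0)=\eps\int_\Omega P(\nabla^2\bar y(0))\dx\lesssim\eps$. Proposition \ref{prop:stab} gives $\eta\lesssim\eps$. Lemma \ref{lem:coer} and $|u-\bar v|\lesssim|y^\eps-\bar y|$ imply the first estimate in \eqref{eq:main}. The second follows from \eqref{ass:P} and $\eps\int_\Omega P(\nabla^2y^\eps)\dx\le\eta\lesssim\eps$.

Interpolation between the two estimates yields the convergence in $C^{1,\beta}$. For small $\eps$ it follows that $N=\Omega$ for a.e.\ $t$. Then $|\cdot|_C$ is equivalent to the Euclidean norm, and the last claim follows from Proposition \ref{prop:stab} and \eqref{eq:first}.
\end{proof}

For $\eps=0$ the same estimate gives uniqueness and continuous dependence.

\begin{theorem}[Weak-strong uniqueness]\label{thm:ws}
Assume \eqref{ass:w} and let $\rho\ge0$. Let $\bar y$ be a classical solution of \eqref{eq:simple} on $[0,T]$, and let $y$ be a weak solution of \eqref{eq:simple} with initial data $y_0,v_0$. Then
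\[
\|y-\bar y\|_{L^\infty(0,T;H^1)}^2+\rho\|y_t-\bar y_t\|_{L^\infty(0,T;L^2)}^2\lesssim\Delta(0,y_0)+\rho\|v_0-\bar y_t(0)\|_{L^2}^2 .
\]
In particular, $y=\bar y$ if the initial data agree.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:coer} and $|u-\bar v|\lesssim|y-\bar y|$, the right hand side controls $\eta(0)$, and $\operatorname{ess\,sup}_t\eta$ controls the left hand side. Now apply Proposition \ref{prop:stab}.
\end{proof}

\section{The incremental to continuous limit}\label{sec:tau}
Throughout this section $\rho=\eps=0$ and $t_n:=n\tau\le T$. Since $I_\tau(z;\cdot)$ need not be weakly lower semicontinuous, we allow for approximate minimizers. Given $y^0\in\cY$ and tolerances $\sigma_n\ge0$, we consider any $y^n\in\cY$ with
\begin{equation}\label{eq:approx}
I_\tau(y^{n-1};y^n)\le\inf_{y\in\cY}I_\tau(y^{n-1};y)+\sigma_n .
\end{equation}
By \eqref{ass:d2} we have $\Lambda(C)\lesssim w(C)+m(C_z)+\delta(C_z,C)$, so the infimum is finite. Such sequences therefore exist whenever all $\sigma_n$ are positive. By \eqref{eq:eta2}, the relative entropy at time $t_n$ is
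\[
\eta^n=\cE_0(y^n)-\cE_0(\bar y(t_n))+\int_\Omega\Theta(t_n,x,C^n)\dx .
\]
We shall not use an Euler--Lagrange equation. Instead, we compare $y^n$ with a single competitor, obtained by moving $y^{n-1}$ with the velocity field $U$. The following pointwise estimate takes the place of the chain rule.

\begin{lemma}[Increase of $\Theta$ in one step]\label{lem:HJ}
Let $\tau$ be small and $0\le t\le T-\tau$. For $C,C'\in\cP$ put
\[
R:=\Theta(t+\tau,x,C')-\Theta(t,x,C)-\frac{\delta(C,C')}{2\tau}.
\]
Then $R\lesssim\tau m(C)$. If $C\in\cK$, then
\[
R\le\tau\Big(\Theta_t+\frac12|\Theta_C|_{C,*}^2\Big)(t,x,C)+\cO(\tau^2).
\]
\end{lemma}
\begin{proof}
Since $\bar y\in C^4$, the derivatives $\Theta_t$, $\Theta_{tt}$ and $\Theta_{tC}$ are bounded. In particular, $\Theta(t+\tau,x,C)-\Theta(t,x,C)=\tau\Theta_t+\cO(\tau^2)$. It remains to estimate
\[
R':=\Theta(t+\tau,x,C')-\Theta(t+\tau,x,C)-\frac\delta{2\tau},\qquad\delta=\delta(C,C').
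\]
The function $\Theta-Km$ is bounded and Lipschitz in $C$, and it vanishes outside $\operatorname{supp}\chi$. By \eqref{ass:d1} its increment is $\cO(\delta^{1/2})$. By \eqref{ass:d2},
\[
m(C')-m(C)\le2\kappa|C||C'-C|+\kappa|C'-C|^2\lesssim m(C)^{1/2}\delta^{1/2}+\delta .
\]
Hence, for small $\tau$ and some constant $M$,
\[
R'\le Mm(C)^{1/2}\delta^{1/2}-\frac\delta{4\tau}\le M^2\tau m(C).
\]
This proves the first claim.

Let $C\in\cK$. The last estimate shows that $R'\le0$ unless $\delta\lesssim\tau^2$. In the latter case $E:=C'-C$ is $\cO(\tau)$ by \eqref{ass:d1}, and $\delta=|E|_C^2+\cO(\tau^3)$. Therefore
\[
R'=\Theta_C(t,x,C):E-\frac{|E|_C^2}{2\tau}+\cO(\tau^2)\le\frac\tau2|\Theta_C(t,x,C)|_{C,*}^2+\cO(\tau^2).\qedhere
\]
\end{proof}

\begin{theorem}[Convergence of the incremental scheme]\label{thm:inc}
Assume \eqref{ass:w}, \eqref{ass:d1} and \eqref{ass:d2}. Let $\bar y$ be a classical solution of \eqref{eq:simple} with $\rho=0$ on $[0,T]$. There is $\tau_0>0$ such that, for $\tau\le\tau_0$, every $y^0\in\cY$ and every sequence obeying \eqref{eq:approx} satisfy
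\[
\max_{t_n\le T}\Big(\|y^n-\bar y(t_n)\|_{H^1}^2+\Delta(t_n,y^n)\Big)\lesssim\Delta(0,y^0)+\tau+\sum_{0<t_n\le T}\sigma_n .
\]
\end{theorem}
\begin{proof}
Fix $n\geq1$ and write $t=t_{n-1}$ and $y=y^{n-1}$. The quantities $F$, $C$, $G$, $u$, $E_U$, $N$ and $H$ refer to this time and this deformation. The competitor is $z:=y+\tau u$.

Step 1: The cost of the competitor. For $0\le s\le\tau$ let $F_s:=(I+s\nabla U(t,y))F$ and $C_s:=F_s^TF_s$. For small $\tau$ we have $\det F_s>0$ and
\[
\partial_sC_s=F_s^T(A_s+A_s^T)F_s,\qquad A_s:=\nabla U(I+s\nabla U)^{-1},
\]
with $A_s$ bounded. By \eqref{ass:w}, $|\partial_sw(C_s)|+|\partial_sm(C_s)|\lesssim\Lambda(C_s)$. Gronwall's lemma gives $\Lambda(C_s)\lesssim\Lambda(C)$. As $\nabla z=F_\tau$ and $u=0$ on $\Gamma$, we conclude that $z\in\cY$. Together with \eqref{ass:d2} we also obtain
\[
J:=w(C_z)-w(C)+\frac{\delta(C,C_z)}{2\tau}\lesssim\tau\Lambda(C).
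\]
On $N$ we have $C_z=C+\tau E_U+\cO(\tau^2)$, and hence
\[
J=\tau\Big(w'(C):E_U+\frac12|E_U|_C^2\Big)+\cO(\tau^2).
\]

Step 2: The increment of the relative entropy. Let $R$ be as in Lemma \ref{lem:HJ} with $C'=C^n$. The inequality $I_\tau(y;y^n)\le I_\tau(y;z)+\sigma_n$ implies
\[
\eta^n-\eta^{n-1}\le\sigma_n+\int_\Omega J+R-\tau f\cdot u\dx-\cE_0(\bar y(t+\tau))+\cE_0(\bar y(t)).
\]
We expand $\cE_0(\bar y)$ in time. For $\rho=0$, \eqref{eq:bar} shows that $\int_\Omega\bar S_t:G\dx=0$, and it gives
\begin{multline*}
-\tau\int_\Omega f\cdot u\dx-\cE_0(\bar y(t+\tau))+\cE_0(\bar y(t))=-\tau\int_\Omega f\cdot(u-\bar v)+w'(\bar C):\bar E\dx+\cO(\tau^2)\\
=-\tau\int_\Omega\bar S:(\nabla u-\nabla\bar v)+w'(\bar C):\bar E+\bar S_t:G\dx+\cO(\tau^2).
\end{multline*}
On $N$, Step 1 and Lemma \ref{lem:HJ} bound the total integrand from above by $\tau H+\cO(\tau^2)$. Off $N$ it is bounded from above by a multiple of $\tau\Lambda(C)$. By Lemmas \ref{lem:H} and \ref{lem:coer} there is a constant $M$ with
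\[
\eta^n\le(1+M\tau)\eta^{n-1}+M\tau^2+\sigma_n .
\]
The theorem follows by iteration and another application of Lemma \ref{lem:coer}.
\end{proof}

Finally, we show that for smooth clamped data the infima are attained, including for the additive distance. The strategy of constructing a smooth critical point and then proving its global minimality is known from elastostatics \cite{Zha91}. Here the factor $1/\tau$ takes over the role of $K$, so that the strains need not be small.

\begin{theorem}[Solvability and first order convergence]\label{thm:exact}
Assume \eqref{ass:w}, \eqref{ass:d1} and \eqref{ass:d2}. In the setting of Lemma \ref{lem:wp} let $T<T^*$ and $y^0=y_0$. If $\tau$ is small enough, then for every $n\geq1$ with $t_n\le T$ the functional $I_\tau(y^{n-1};\cdot)$ has exactly one minimizer $y^n$ in $\cY$, and
\[
\max_{t_n\le T}\|y^n-\bar y(t_n)\|_{C^{4,\alpha}(\bar\Omega)}\lesssim\tau .
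\]
\end{theorem}
\begin{proof}
Step 1: Smooth critical points. Let $z$ and $v\in X$ be as in the proof of Lemma \ref{lem:wp}, with $F=\nabla z$ and $C=C_z$. Put $E:=F^T\nabla v+\nabla v^TF+\tau\nabla v^T\nabla v$, so that $C_{z+\tau v}=C+\tau E$. Since $\partial_2\delta(C,C)=0$, the Euler--Lagrange equation of $I_\tau(z;\cdot)$ at $z+\tau v$ is
\begin{equation}\label{eq:EL}
f+\Div\big(2(F+\tau\nabla v)Z_\tau\big)=0,\qquad Z_\tau:=w'(C+\tau E)+\frac12\int_0^1\partial_2^2\delta(C,C+s\tau E)E\ds .
\end{equation}
The left hand side is a smooth function of $(\tau,z,v)$ near $\tau=0$, with values in $C^{2,\alpha}(\bar\Omega)$. At $\tau=0$ it vanishes exactly for $v=\mathcal V_0(z)$, see \eqref{eq:ode}, and its derivative with respect to $v$ is the isomorphism $-\mathcal A(z)$.

The curve $\bar y([0,T])$ is compact in $y_0+X$. The implicit function theorem therefore provides a solution $v=\mathcal V(\tau,z)$ of \eqref{eq:EL} for small $|\tau|$ and all $z$ within a fixed distance of this curve. It is bounded, has bounded derivatives, and satisfies $\mathcal V(0,\cdot)=\mathcal V_0$. Define
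\[
y^n:=y^{n-1}+\tau\mathcal V(\tau,y^{n-1}).
\]
The errors $b_n:=\|y^n-\bar y(t_n)\|_{C^{4,\alpha}}$ satisfy $b_n\le(1+M\tau)b_{n-1}+M\tau^2$ as long as $y^{n-1}$ stays in that neighborhood. By induction it does so for small $\tau$, and $b_n\lesssim\tau$. In particular, the $y^n$ are uniformly bi-Lipschitz, the $C^n$ lie in $\cK$, and $|C^n-C^{n-1}|\lesssim\tau$.

Step 2: Global minimality. Let $g(x,C):=w(C)+\delta(C^{n-1}(x),C)/(2\tau)$. The matrix $Z^n:=g_C(x,C^n)$ is the matrix $Z_\tau$ from \eqref{eq:EL}. Both $Z^n$ and $g(x,C^n)$ are bounded uniformly in $n$ and $\tau$. For $y\in\cY$ put $G:=\nabla y-\nabla y^n$. Testing \eqref{eq:EL} with $y-y^n$ gives
\[
I_\tau(y^{n-1};y)-I_\tau(y^{n-1};y^n)=\int_\Omega\tilde e\dx,\qquad\tilde e:=g(x,C)-g(x,C^n)-2\nabla y^nZ^n:G .
\]
Because $\partial_2^2\delta(C,C)=2\D(C)$, there is $r>0$, independent of $n$ and of small $\tau$, such that $\delta(C^{n-1},\cdot)$ is uniformly convex on the ball of radius $r$ around $C^n$. We take $r$ so small that these balls stay in a compact subset of $\cP$. Let $\tilde N:=\{x:|C-C^n|\le r\}$. On $\tilde N$, identity \eqref{eq:alg} with $\nabla y^n$ in place of $\bar F$ yields
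\[
\tilde e=g(x,C)-g(x,C^n)-Z^n:(C-C^n)+Z^n:G^TG\ge\Big(\frac{c_1}\tau-M_1\Big)|C-C^n|^2-M_1|G|^2 .
\]
Off $\tilde N$ we have $|C-C^{n-1}|\ge r/2$. Then \eqref{ass:d1} and \eqref{ass:d2} imply $m(C)\lesssim\delta(C^{n-1},C)$, so that
\[
\tilde e\ge w(C)+\Big(\frac{c_1}\tau-M_1\Big)m(C)-M_1|G|^2 .
\]
Here $c_1>0$ and $M_1$ are independent of $n$ and $\tau$. These are the bounds \eqref{eq:lower} with $K=1/\tau$. As in the proof of Lemma \ref{lem:coer}, Lemma \ref{lem:rig} with $z=y^n$ shows that, for small $\tau$,
\[
I_\tau(y^{n-1};y)-I_\tau(y^{n-1};y^n)\ge\|y-y^n\|_{H^1}^2\qquad\text{for all }y\in\cY .
\]
Hence $y^n$ is the unique minimizer.
\end{proof}

\begin{remark}[Dependence on the viscosity]
The constant $K$ depends on $w''$ and on the stress of the classical solution. It enters the Gronwall rate through $|\Theta_C|_{C,*}^2$, which is of size $K^2/\nu$ for a viscosity of size $\nu$. As in \cite{Gie15}, the estimates therefore say nothing about the inviscid limit.
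\end{remark}

\begin{remark}[Loss of regularity]
Only the limit has to be regular. The solutions in Theorem \ref{thm:ws} and the iterates in Theorem \ref{thm:inc} may have unbounded strains and determinants arbitrarily close to zero. What the two approximations do after the classical solution has broken down is not decided here.
\end{remark}

\end{document}
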